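\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Bose-Einstein Condensates in Finite Optical Lattices:\\
Band Overlap and Instability of Gap Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of matter-wave gap solitons in a long but finite
optical lattice, using the continuous Gross-Pitaevskii equation. We prove that
if the chemical potential is the mean of two energies inside the Bloch bands,
then every gap soliton is unstable on every sufficiently long lattice. The
result holds for any lattice depth and either sign of the interaction, and it
covers all gap solitons with chemical potential above the lattice barriers. The
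number of unstable modes is of the order of the length, and their growth rates
are of the order of its inverse. In each regular frequency window, the sum of the
growth rates tends to a positive limit given by an exact scattering formula.
\end{abstract}

\maketitle

\section{Introduction}

An optical lattice opens gaps in the spectrum of matter waves. A Bose-Einstein
condensate whose chemical potential lies in such a gap can localize by itself,
even when the atoms repel each other. The resulting {\em gap solitons} have
been observed \cite{Eiermann}, and they are known to exist throughout every
finite gap of the Gross-Pitaevskii (GP) equation \cite{Pankov}.

Their stability is less well understood. Louis, Ostrovskaya, Savage, and Kivshar
\cite{Louis} computed families of gap solitons and their perturbation spectra
on a large finite lattice. They found oscillatory instabilities of the
higher-order modes. For the fundamental modes they saw only very weak
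instabilities, which they judged to be unphysical, and they concluded that these
modes are most likely stable (see also Ref.~\cite{Hilligsoe}). Later asymptotic
and numerical work on the infinite lattice traced oscillatory instabilities to
resonances between internal modes and bands of negative energy \cite{PSK}, and
found them for fundamental solitons in certain parameter ranges \cite{Kizin}.

The size of the system is known to matter. Mar\'{\i}n and Aubry \cite{Marin}
described instabilities of discrete breathers that come from collisions of
extended modes and weaken as the chain grows. Size-dependent instabilities also
occur for discrete dark solitons \cite{JK}, and as the spurious eigenvalues of
optical gap solitons on truncated domains \cite{BZ,Derks}. These findings are
numerical or perturbative. The general theory of spectra on long intervals
\cite{SS} locates the curves on which eigenvalues accumulate, but here those
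curves lie on the stability boundary itself. To our knowledge, it has not been
determined for which gap solitons such instabilities occur, or whether a
suitable length or boundary condition removes them.

The purpose of this paper is to answer these questions without assuming a
shallow lattice, a deep lattice, or a small amplitude. We consider the case in
which a band of positive-energy excitations overlaps a band of negative-energy
excitations. This happens in an interval around the middle of every finite gap,
and always when the chemical potential exceeds the lattice depth.

First, we prove that every gap soliton converts waves of one kind into the
other, and thereby {\em amplifies} them (Theorem 1). Some argument specific to the
model is needed here, because solitons of integrable equations can scatter waves
without any conversion.

We then prove that, once the waves are returned to the soliton by walls or
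around a ring, the soliton is unstable for {\em all} sufficiently large lengths
(Theorem 2). The mechanism is that of an amplifier between mirrors, familiar from
the black-hole bomb \cite{Press}. We obtain a sum rule for the growth rates
and, for symmetric solitons, the asymptotic value of the largest rate in a
frequency window. When the bands are separated, the number of unstable modes
remains bounded (Theorem 3).

Section II sets up the model. Section III treats the overlap of the bands and
the scattering of Bloch waves by a soliton. The finite lattice is analyzed in
Sec.~IV, and Sec.~V discusses the scope of the results.

\section{Model}

We measure energy in recoil units and scale the lattice period to $\pi$. The
one-dimensional GP equation then reads
\begin{equation}\label{GP}
i\psi_t=H\psi+\sigma|\psi|^2\psi,\qquad H=-\partial_x^2+V(x),\qquad V=v\sin^2x,
\end{equation}
with $v>0$ and $\sigma=\pm1$. In the notation of Ref.~\cite{Louis},
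$v=2V_0/K^2$. The spectrum $\Sigma$ of $H$ on the line starts at $E_0>0$ and
has gaps $(E_n^-,E_n^+)$, $n\ge1$. By a gap soliton we mean {\em any} nonzero
real solution of
\begin{equation}\label{stat}
(H-\mu)\phi+\sigma\phi^3=0
\end{equation}
that vanishes at infinity, with $\mu$ in one of these gaps. Such a solution
decays exponentially.

The finite lattice is the interval
\[
-\pi L-d_-\le x\le\pi L+d_+ ,
\]
with Dirichlet, Neumann, or periodic boundary conditions. Here $L$ is a large
integer, and the offsets $d_\pm\ge0$ may depend on $L$ but are bounded. We
consider any real stationary states $\phi_L$ on these intervals, with chemical
potential $\mu$, such that
\begin{equation}\label{conv}
\|\phi_L-\phi\|_{H^1}\to0\qquad(L\to\infty).
\end{equation}
Every gap soliton has such a family. Since $\mu>E_0$, Sturm comparison shows
that the nodes of $\phi$ have bounded spacing. We may therefore put hard walls
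at two nodes and take $\phi_L=\phi$. The proofs use only Eq.~(\ref{conv}), so
they also apply to the plain truncation of $\phi$ to a computational domain.

Substituting
$\psi=e^{-i\mu t}[\phi+ue^{-i\omega t}+w^*e^{i\omega^*t}]$ and linearizing, we
obtain for $\Psi=(\Psi_1,\Psi_2)^T=(u,w)^T$ the problem
\begin{equation}\label{BdG}
(H-\mu+\sigma\phi^2Q)\Psi=\omega\tau\Psi,\qquad
Q=\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
On the finite lattice $\phi$ is replaced by $\phi_L$, and both components obey
the boundary conditions. An eigenvalue is unstable if its growth rate
$\im\omega$ is positive. Eigenvalues are counted with algebraic multiplicity,
and $c,C$ denote positive constants independent of $L$.

\section{Band-Gap Spectrum of Excitations}

\subsection{Linear Bloch modes}

Far from the soliton, the components of $\Psi$ decouple. They solve the Mathieu
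equation at the energies $\varepsilon_1=\mu+\omega$ and
$\varepsilon_2=\mu-\omega$. Both propagate when $\omega$ belongs to the
{\em overlap set}
\[
\cO=\{\omega>0:\ \mu+\omega\text{ and }\mu-\omega\text{ lie in the interior of }\Sigma\}.
\]
This set is nonempty for $\mu$ near the middle of any finite gap, as one sees
by choosing the two energies in the adjacent bands.

A second criterion follows from the trace formula \cite{Trubowitz}
\[
V(x)=E_0+\sum_{n\ge1}\left[E_n^-+E_n^+-2\nu_n(x)\right],
\]
where $\nu_n(x)$ is the $n$th Dirichlet eigenvalue on $[x,x+\pi]$. At the
barrier top $x=\pi/2$, the Dirichlet eigenfunctions are the Mathieu functions
$\mathrm{se}_n$. The ordering $a_0<b_1<a_1<b_2<\cdots$ of the characteristic
values \cite{DLMF} gives $\nu_n(\pi/2)=E_n^-$. Hence
$v=E_0+\sum_n(E_n^+-E_n^-)$, so that $[0,\infty)\setminus\Sigma$ has measure
exactly $v$. The frequencies $\omega\in(0,\mu)$ for which $\mu+\omega$ or
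$\mu-\omega$ misses $\Sigma$ therefore have measure at most $v$, and
\begin{equation}\label{measure}
|\cO|\ge\mu-v .
\end{equation}
Thus {\em the bands overlap whenever $\mu>v$}. Since $E_n^->n^2$, this includes
the whole $n$th gap for $n\ge\sqrt v$, and all finite gaps for $v\le1$.

For $\im\omega>0$ and $\alpha=1,2$, let $\beta_\alpha(x)$ be the solution of
$H\beta_\alpha=\varepsilon_\alpha\beta_\alpha$ with
\[
\beta_\alpha(0)=1,\qquad \beta_\alpha(x+\pi)=\lambda_\alpha\beta_\alpha(x),\qquad|\lambda_\alpha|<1 .
\]
A second, independent solution is $\beta_\alpha(-x)$. We use the following
standard facts of Floquet theory. The functions $\beta_\alpha$ and
$\lambda_\alpha$ continue analytically across $\cO$. On $\cO$ we have
$\lambda_\alpha=e^{i\theta_\alpha(\omega)}$ with $\theta_\alpha$ real and
$\theta_\alpha'>0$, and $\beta_\alpha'(0)=ij_\alpha$ with a real nonzero
current $j_\alpha$. The identity
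$\im\beta_\alpha'(0)=\im\varepsilon_\alpha\int_0^\infty|\beta_\alpha|^2dx$
shows that
\[
j_1>0>j_2 .
\]
For large $\omega$ in the sector $|\arg\omega-\pi/2|\le\pi/4$, and for
$0\le x\le\pi$,
\begin{equation}\label{asym}
\beta_\alpha=e^{-\kappa_\alpha x}[1+O(|\omega|^{-1/2})],\qquad
\beta_\alpha'=-\kappa_\alpha e^{-\kappa_\alpha x}[1+O(|\omega|^{-1/2})],
\end{equation}
where $\kappa_\alpha=\sqrt{-\varepsilon_\alpha}$ has positive real part. Since
$\kappa_1\sim-i\sqrt\omega$ and $\kappa_2\sim\sqrt\omega$, it follows that
\begin{equation}\label{indep}
\lambda_1^{n_1}\lambda_2^{n_2}\ \text{ is nonconstant for all integers }(n_1,n_2)\ne(0,0).
\end{equation}

\subsection{Amplification of Bloch modes}

For $\omega\in\cO$, every solution of Eq.~(\ref{BdG}) has the form
\begin{equation}\label{ampl}
\Psi_\alpha=|j_\alpha|^{-1/2}\left[c_{\alpha\pm}\beta_\alpha(\pm x)+a_{\alpha\pm}\beta_\alpha(\mp x)\right]+o(1),
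\qquad x\to\pm\infty .
\end{equation}
We call $a_\alpha=(a_{\alpha+},a_{\alpha-})$ the incoming amplitudes and
$c_\alpha=(c_{\alpha+},c_{\alpha-})$ the outgoing ones. Off the real axis,
$|j_\alpha|$ stands for its analytic continuation.

Let $G$ be the diagonal integral operator with kernels
$-\beta_\alpha(x_>)\beta_\alpha(-x_<)/2\beta_\alpha'(0)$, where $x_>$ and $x_<$
are the larger and the smaller argument, and put $B=\sigma\phi GQ\phi$. The
solution with given incoming amplitudes satisfies
\[
\Psi=\Psi^0-\sigma G\phi^2Q\Psi,\qquad
\Psi^0_\alpha=|j_\alpha|^{-1/2}\left[a_{\alpha-}\beta_\alpha(x)+a_{\alpha+}\beta_\alpha(-x)\right].
\]
Consequently,
\begin{equation}\label{LS}
c_{\alpha\pm}=a_{\alpha\mp}+\frac{\sigma|j_\alpha|^{1/2}}{2\beta_\alpha'(0)}
\int\beta_\alpha(\mp y)\,\phi(y)\left[Q(1+B)^{-1}\phi\Psi^0\right]_\alpha(y)\,dy .
\end{equation}
The operator $B$ is Hilbert-Schmidt. It is analytic in the upper half-plane
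and, because $\phi$ decays exponentially, near $\cO$. Its norm is small for
large $\im\omega$. By the analytic Fredholm theorem, $1+B$ is invertible on
$\cO$ except at isolated points. We call the other frequencies in $\cO$
{\em regular}.

At a regular frequency, Eq.~(\ref{LS}) defines a $4\times4$ scattering matrix
$S$ with $2\times2$ blocks $S_{\alpha\gamma}$, through
$c_\alpha=\sum_\gamma S_{\alpha\gamma}a_\gamma$. The current
$\im(\Psi^\dagger\Psi')$ does not depend on $x$, which gives
\begin{equation}\label{flux}
|c_1|^2-|c_2|^2=|a_1|^2-|a_2|^2 .
\end{equation}
In particular, $S_{11}^\dagger S_{11}=1+S_{21}^\dagger S_{21}$ and
$S_{11}^\dagger S_{12}=S_{21}^\dagger S_{22}$. Any conversion into the second
component thus amplifies the first. We measure the gain by
\begin{equation}\label{gain}
\Gamma(\omega)=\ln|\det S_{11}|=\tfrac12\ln\det(1+S_{21}^\dagger S_{21})\ge0 .
\end{equation}

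\medskip\noindent
{\bf Theorem 1.} {\em For every gap soliton of Eq.~(\ref{GP}), the gain
$\Gamma(\omega)$ is strictly positive on $\cO$, except at isolated frequencies.}
\medskip

The profile $\phi$ is not known explicitly, so the proof works with its tail.
An exponential tail produces poles of the Jost solutions at complex
frequencies, like the redundant poles of potential scattering \cite{Ma}. We
show in four steps that these poles are incompatible with zero gain.

{\em Step 1: Continuation of the Jost solutions.}
Let $b(x)$ be a real solution of $Hb=\mu b$ that decays at $+\infty$. Its
multiplier $\lambda_0$ is real, and we put $\varrho=\lambda_0^2\in(0,1)$. The
period map of Eq.~(\ref{stat}) is analytic and odd near its hyperbolic fixed
point $0$. By the Poincar\'e-Koenigs theorem, the stable manifold has an odd
analytic parametrization in which the map is multiplication by $\lambda_0$.
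Hence, for large integers $k$ and $0\le x\le\pi$,
\[
\phi^2(x+k\pi)=F(x,t_0\varrho^k),\qquad F(x,t)=t\,b^2(x)+O(t^2),
\]
where $t_0>0$ and $F$ is analytic in $t$ near zero.

Let $M(t)=\sum_nM_nt^n$ be the $4\times4$ transfer matrix of Eq.~(\ref{BdG})
over $[0,\pi]$, with $\phi^2$ replaced by $F(x,t)$. The eigenvalues of $M_0$ are
$\lambda_1^{\pm1}$ and $\lambda_2^{\pm1}$. Let $e_1,e_2$ be the unit vectors of
$\mathbb{C}^2$. We seek a solution $\Phi_\alpha^+$ whose Cauchy data at
$x=k\pi$ are $\lambda_\alpha^k\,y(t_0\varrho^k)$, where $y(t)=\sum_ny_nt^n$ and
$y_0$ is the Cauchy data of $\beta_\alpha e_\alpha$ at $0$. This requires
\begin{equation}\label{rec}
(\lambda_\alpha\varrho^n-M_0)\,y_n=\sum_{l=1}^nM_l\,y_{n-l},\qquad n\ge1 .
\end{equation}
In the upper half-plane and near $\cO$, the matrix on the left is singular
only if $\lambda_\alpha\varrho^n=\lambda_\gamma$ with $\gamma\ne\alpha$. By
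Eq.~(\ref{indep}), this happens at isolated points, and none of them is on $\cO$.
For large $n$ the inverse is bounded locally uniformly in $\omega$. The $y_n$
therefore grow at most geometrically, and the series converges for small $t$.

We obtain solutions $\Phi_\alpha^+$ that are meromorphic in $\omega$ and
asymptotic to $\beta_\alpha(x)e_\alpha$ at $+\infty$. The same construction for
$\phi(-x)$ gives solutions $\Phi_\alpha^-$ asymptotic to
$\beta_\alpha(-x)e_\alpha$ at $-\infty$. Their Wronskians
\[
A_{\alpha\gamma}=(\Phi_\alpha^-)^T\partial_x\Phi_\gamma^+-(\partial_x\Phi_\alpha^-)^T\Phi_\gamma^+
\]
are independent of $x$ and meromorphic in $\omega$.

On $\cO$, the solution $\Phi_\gamma^+$ has a single outgoing wave and no
incoming wave on the right. Its incoming amplitude $a_{\alpha-}$ on the left is
a nonzero multiple of $A_{\alpha\gamma}$. Up to diagonal factors, $A$ is thus
the inverse of the transmission matrix $(a_{1-},a_{2-})\mapsto(c_{1+},c_{2+})$.
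If $\Gamma=0$, then $S_{21}=S_{12}=0$ and $A$ is diagonal. Suppose that the
theorem is false. Analytic continuation then gives
\begin{equation}\label{zero}
A_{12}\equiv A_{21}\equiv0\qquad\text{for }\im\omega>0 .
\end{equation}

{\em Step 2: The residues must vanish.}
Let $\omega_*$ be a large frequency in the sector of Eq.~(\ref{asym}) at which
$\lambda_2=\varrho\lambda_1$. The solutions $\Phi_2^\pm$ are analytic there.
For $\alpha=1$, the recursion (\ref{rec}) is singular only at $n=1$. Multiply it
by $\varrho\lambda_1-\lambda_2$ and let $\omega\to\omega_*$. The term $y_0$
disappears, and $y_1$ becomes the spectral projection of $M_1y_0$ onto the
eigenvector of $M_0$ with eigenvalue $\lambda_2$. The equations with $n\ge2$
become the recursion for $\alpha=2$. Hence
\[
(\varrho\lambda_1-\lambda_2)\,\Phi_1^+\to t_0\,\eta\,\Phi_2^+ ,
\]
where $\eta$ is the coefficient of that projection. It is found by taking the
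Wronskian with $\beta_2(-x)e_2$, whose derivative along a solution $\Psi$ is
$\sigma F\beta_2(-x)(Q\Psi)_2$. Since $Q_{21}=1$, the number $\eta$ is a nonzero
multiple of
\begin{equation}\label{res}
\int_0^\pi b^2(x)\,\beta_1(x)\,\beta_2(-x)\,dx .
\end{equation}
From $A_{21}\equiv0$ we get $\eta A_{22}(\omega_*)=0$.

To see that $A_{22}(\omega_*)\neq0$, note that $\Psi=\Phi_2^+$ solves the
Volterra equation
\[
\Psi_\alpha(x)=\delta_{\alpha2}\beta_2(x)+\sigma\int_x^\infty
\frac{\beta_\alpha(y)\beta_\alpha(-x)-\beta_\alpha(x)\beta_\alpha(-y)}{2\beta_\alpha'(0)}\,
\phi^2(y)(Q\Psi)_\alpha(y)\,dy .
\]
Because $|\lambda_2|<|\lambda_1|$, Eq.~(\ref{asym}) bounds both kernels by
$C|\omega_*|^{-1/2}|\lambda_2|^{-(y-x)/\pi}$, and their $x$-derivatives by
$C|\lambda_2|^{-(y-x)/\pi}$. Iteration gives
\[
\Phi_2^+(0)=e_2+O(|\omega_*|^{-1/2}),\qquad \partial_x\Phi_2^+(0)=-\kappa_2e_2+O(1),
\]
and the mirror estimates hold for $\Phi_2^-$. Thus
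$A_{22}(\omega_*)=-2\kappa_2+O(1)\ne0$, and the integral (\ref{res}) vanishes.
The same argument with the indices exchanged applies where
$\lambda_1=\varrho\lambda_2$.

{\em Step 3: A completeness argument.}
Put $U=V-\mu$ and
\[
\cT=\partial_x^3-4U\partial_x-2U',\qquad \cA=\partial_x\cT .
\]
Let $f''=(U-\omega)f$ and $g''=(U+\omega)g$, and set $p=fg$. Differentiation gives
\[
p''=2Up+2f'g',\qquad \cT p=2\omega(f'g-fg'),\qquad \cA p=-4\omega^2p .
\]
For $\omega\ne0$, the values $p,p',p'',p'''$ at a point determine
$fg,f'g,fg',f'g'$ linearly. The four products $\beta_1(\pm x)\beta_2(\pm x)$
therefore form a basis of solutions of $\cA p=-4\omega^2p$.

Consider $\cA$ on functions with $p(x+\pi)=\varrho^{-1}p(x)$, and write
$\varrho=e^{-\pi\nu}$ with $\nu>0$. After removal of the factor $e^{\nu x}$, it
is a second-order perturbation of the normal operator $(\partial_x+\nu)^4$ on
periodic functions. The unperturbed eigenvalues are $z_m^0=(2m-i\nu)^4$,
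$m\in\mathbb{Z}$. Since $\nu>0$, the disks $|z-z_m^0|\le c|m|^3$ with large
$|m|$ are disjoint for a suitable $c$. As $z\to\infty$ outside these disks,
\[
\sup_n\frac{1+n^2}{|z-z_n^0|}\to0 .
\]
The Neumann series shows that the resolvent of $\cA$ exists there and tends to
zero. Comparing Riesz projections, we see that each disk with large $|m|$
contains exactly one eigenvalue $z_m$, which is simple.

Write $z_m=-4\omega_m^2$ with $\omega_m\sim2im^2$. The multiplier
$\varrho^{-1}$ of the eigenfunction $p_m$ must be one of the numbers
$\lambda_1^{\pm1}\lambda_2^{\pm1}$. Since $\lambda_1\lambda_2\to0$, there are
two possibilities. Either $\lambda_2=\varrho\lambda_1$ and
$p_m=\beta_1(x)\beta_2(-x)$, or the same holds with the indices exchanged. In
both cases Step 2 gives
\[
\int_0^\pi b^2p_m\,dx=0\qquad\text{for all large }|m| .
\]

The transposed operator $\cA^T=\cT\partial_x$ acts on functions with multiplier
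$\varrho$, and $b^2$ is such a function. The last equation says that
$(\cA^T-z)^{-1}b^2$ has only finitely many poles. It tends to zero outside the
disks and, by the maximum principle, inside them. It is therefore the sum of
its principal parts, and so $b^2$ lies in a finite sum of root subspaces of
$\cA^T$. In particular, {\em the functions $(\cT\partial_x)^kb^2$, $k\ge0$, are
linearly dependent.}

{\em Step 4: Contradiction at complex $x$.}
These functions are entire, so the dependence persists on the imaginary axis.
Let $\xi=e^{-ix}\to+\infty$. Then $\partial_x=-i\xi\partial_\xi$ and
$U=v/2-\mu-v(\xi^2+\xi^{-2})/4$. The equation for $b$ has an irregular singular
point of rank one at $\xi=\infty$. Every nonzero solution is asymptotic to a
nonzero multiple of one of the expressions
$\xi^{-1/2}e^{\pm\sqrt v\,\xi/2}$, with a differentiable expansion in $1/\xi$
\cite{Olver}. Hence $q=b'/b$ has such an expansion, with leading term $q_0\xi$
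and $q_0^2=-v/4$.

Using $q'=U-q^2$ and $\cT b^2=0$, we find for any function $h$
\[
\partial_x(hb^2)=(h'+2qh)\,b^2,\qquad
\cT(hb^2)=\left[h'''+6qh''+(2U+6q^2)h'\right]b^2 .
\]
If $h$ has an expansion with leading term $\xi^n$, $n\ge0$, then
$b^{-2}\cT\partial_x(hb^2)$ has one with leading term
$-16i(n+1)q_0^3\,\xi^{n+3}$. Thus $b^{-2}(\cT\partial_x)^kb^2$ grows exactly as
$\xi^{3k}$, and these functions are linearly independent. This contradicts Step 3,
so Eq.~(\ref{zero}) is impossible. Theorem 1 is proved.

\section{Gap Solitons in a Finite Lattice}

\subsection{Overlapping bands}

We can now state the main result.

\medskip\noindent
{\bf Theorem 2.} {\em Let $\phi$ be any gap soliton for which $\cO$ is nonempty,
and let $I$ be a compact interval of regular frequencies with positive length.
There are $\delta,c,C>0$ with the following properties. For every sufficiently
large $L$, let $\omega_k$ be the eigenvalues on the finite lattice with
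$\re\omega_k\in I$ and $0<\im\omega_k\le\delta$. Then there are at most $CL$ of
them, all have $\im\omega_k\le C/L$, and at least $cL$ have
$\im\omega_k\ge c/L$. Moreover,}
\begin{equation}\label{sum}
\lim_{L\to\infty}\sum_k\im\omega_k=\frac1{2\pi}\int_I\Gamma(\omega)\,d\omega>0 .
\end{equation}
\medskip

The limit does not depend on the boundary conditions or on the offsets
$d_\pm$. By Eq.~(\ref{measure}), the theorem applies to all gap solitons with
$\mu>v$. We prove it by writing the eigenvalue condition as a round-trip
condition and averaging over the round-trip phases, in the spirit of Jessen and
Tornehave's theory of the zeros of almost periodic functions \cite{Jessen}. All
estimates are made on a slightly larger interval $I'$ of regular frequencies.

{\em The characteristic function.}
Choose $\delta$ so small that $1+B$ is invertible on the rectangle
$I'+i[0,\delta]$. The infinite lattice then has no unstable eigenvalue in this
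rectangle. Extend $\phi_L$ by zero, and define $B_L$ and $S_L$ by putting
$\phi_L$ in place of $\phi$ in Eq.~(\ref{LS}).

The kernel of $G$ is bounded on the rectangle. By Eq.~(\ref{conv}), $B_L\to B$
uniformly there, and $(1+B_L)^{-1}$ is bounded. In any strip
$|\im\omega|\le C/L$ around $I'$, the functions $\beta_\alpha(\pm x)$ are
bounded on the finite lattice. Equation (\ref{LS}) then shows that
$S_L-S\to0$ uniformly in the strip.

At the ends of the lattice, Eq.~(\ref{ampl}) holds without a remainder. For each
component, the boundary conditions are two linear relations between
$\lambda_\alpha^{-L}a_\alpha$ and $\lambda_\alpha^Lc_\alpha$, with coefficients
that depend only on $\omega$ and $d_\pm$. For real $\omega$ they make the
currents at the two ends equal, so that $|a_\alpha|=|c_\alpha|$. They can
therefore be solved as
\[
a_\alpha=\lambda_\alpha^{2L}R_\alpha c_\alpha .
\]
The $2\times2$ matrix $R_\alpha$ is unitary on $I'$. It is analytic in $\omega$
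and continuous in $d_\pm$ near $I'$, and we decrease $\delta$ so that this
holds on the rectangle. Define the block-diagonal matrices
$R=\mathrm{diag}(R_1,R_2)$ and $\Lambda=\mathrm{diag}(\lambda_1^L,\lambda_2^L)$.
Up to a nonvanishing analytic factor, the characteristic determinant of the
boundary value problem is
\begin{equation}\label{char}
P_L(\omega)=\det(1-\Lambda^2RS_L)=\det(1-R\Lambda S_L\Lambda).
\end{equation}
Its zeros are the eigenvalues, with their algebraic multiplicities.

{\em Upper bounds.}
On the rectangle, $|\lambda_\alpha|\le e^{-c\,\im\omega}$ and
$|\beta_\alpha(\pm x)|\le C|\lambda_\alpha|^{-|x|/\pi}$. Suppose that
$\im\omega\ge Y/L$. Then $\lambda_\alpha^L\beta_\alpha(\pm x)$ is bounded on the
whole lattice, and is at most $Ce^{-cY/2}$ for $|x|\le\pi L/2$. The $L^2$ norm
of $\phi_L$ outside this central part tends to zero. Equation (\ref{LS}) gives
$\|\Lambda S_L\Lambda\|\le Ce^{-cY}+o(1)$. We can thus fix a large $Y$ such
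that, for large $L$,
\begin{equation}\label{top}
|P_L-1|\le\tfrac12\qquad\text{for }Y/L\le\im\omega\le\delta .
\end{equation}
This proves that $\im\omega_k\le Y/L$.

For real $\zeta$ near $I$, the function $P_L$ is uniformly bounded in the disk
of radius $6Y/L$ centered at $\zeta+iY/L$, and $|P_L|\ge1/2$ at the center. By
Jensen's formula, it has a bounded number of zeros in the concentric disk of
radius $4Y/L$. Covering $I$ by $O(L)$ such disks gives the bound $CL$ on the
number of eigenvalues.

Dividing out these zeros $\omega'$ and applying Harnack's inequality, we also
obtain
$\bigl|\ln|P_L(\omega)|\bigr|\le C+\sum_{\omega'}\bigl|\ln(L|\omega-\omega'|)\bigr|$
in the disk of radius $3Y/L$. Consequently, the functions
\[
h_L(\zeta,s)=\ln|P_L(\zeta+is/L)|,\qquad 0\le s\le2Y,
\]
are bounded in $L^2(d\zeta)$ near $I$, uniformly in $L$ and $s$.

{\em Averaging over the phases.}
Since the limit in Eq.~(\ref{sum}) does not involve $d_\pm$, we may pass to a
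subsequence along which the offsets converge. Put $Z=RS$, evaluated at the
limiting offsets. Uniformly for bounded $s$,
\begin{equation}\label{local}
P_L(\zeta+is/L)=P(\zeta;z_1,z_2)+o(1),\qquad
z_\alpha=e^{2iL\theta_\alpha(\zeta)}e^{-2s\theta_\alpha'(\zeta)},
\end{equation}
where $P=\det[1-\mathrm{diag}(z_1,z_2)Z(\zeta)]$.

By Eq.~(\ref{indep}), each nontrivial integer combination
$n_1\theta_1+n_2\theta_2$ is analytic and nonconstant. Its derivative has
finitely many zeros, so $e^{2iL(n_1\theta_1+n_2\theta_2)}$ tends weakly to zero.
By Weyl's criterion, the two phases in Eq.~(\ref{local}) become uniformly
distributed, independently of each other and of $\zeta$. For a smooth function
$\chi$ supported near $I$, it follows that
\begin{equation}\label{avg}
\int\chi(\zeta)\,h_L(\zeta,s)\,d\zeta\to\int\chi(\zeta)\,\langle\ln|P|\rangle_s\,d\zeta ,
\end{equation}
where $\langle\cdot\rangle_s$ is the mean over the torus
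$|z_\alpha|=e^{-2s\theta_\alpha'}$. To justify this in spite of the logarithmic
singularity, first replace $|P|$ by $\max(|P|,\epsilon)$. By the $L^2$ bound,
the error is at most $C$ times the square root of the measure of
$\{|P_L|<\epsilon\}$. The upper limit of this measure as $L\to\infty$ tends to
zero with $\epsilon$, because $P$ is a nonzero polynomial in $z_1,z_2$.

We may assume $Y$ so large that $\|\mathrm{diag}(z_1,z_2)Z\|<1$ for $s\ge Y$.
The mean value property then gives $\langle\ln|P|\rangle_s=0$ for $s\ge Y$.
For $s=0$ we factorize
\[
P=\det(1-z_1Z_{11})\det(1-z_2\Theta),\qquad
\Theta=Z_{22}+z_1Z_{21}(1-z_1Z_{11})^{-1}Z_{12}.
\]
The matrix $Z$ preserves the form (\ref{flux}), and $\Theta$ is the map
$a_2\mapsto c_2$ obtained from $c=Za$ by imposing $a_1=z_1c_1$. For $|z_1|=1$
we have $|a_1|=|c_1|$, and hence $|a_2|=|c_2|$. So $\Theta$ is unitary, and the
mean of $\ln|\det(1-z_2\Theta)|$ over $z_2$ vanishes. Since
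$Z_{11}^\dagger Z_{11}\ge1$, both eigenvalues of $Z_{11}$ have modulus at least
one. Jensen's formula for the first factor now yields
\begin{equation}\label{mahler}
\langle\ln|P|\rangle_0=\ln|\det Z_{11}|=\Gamma .
\end{equation}

{\em The sum rule.}
Let $\vartheta(s)$ be smooth, equal to $s$ on $[0,Y]$, and zero for $s\ge2Y$.
Apply Green's identity in the upper half-plane to $\ln|P_L|$ and the test
function $\chi(\re\omega)\,\vartheta(L\,\im\omega)/L$, which vanishes on the
real axis. In view of Eq.~(\ref{top}), the sum over the unstable zeros in the
rectangle is
\[
2\pi\sum\chi(\re\omega_k)\,\im\omega_k=\int\chi\,h_L(\zeta,0)\,d\zeta
+\iint\left(\chi\vartheta''+L^{-2}\chi''\vartheta\right)h_L\,d\zeta\,ds .
\]
The term with $L^{-2}$ tends to zero by the $L^2$ bound. The term with
$\vartheta''$ is supported in $Y\le s\le2Y$ and tends to zero by
Eq.~(\ref{avg}). The first term tends to $\int\chi\Gamma\,d\zeta$ by
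Eqs.~(\ref{avg}) and (\ref{mahler}). Approximating the indicator function of
$I$ from above and below gives the limit (\ref{sum}), which is positive by
Theorem 1.

Finally, the eigenvalues with $\im\omega_k<\epsilon/L$ contribute at most
$C\epsilon$ to the sum, and each of the others contributes at most $Y/L$. For
small fixed $\epsilon$, the number of the latter must be at least a positive
multiple of $L$. This completes the proof of Theorem 2.

{\em The largest growth rate.}
Suppose that $\phi_L^2$ is even and $d_+=d_-$, as for a fundamental soliton at
the center of the lattice. Even and odd perturbations then decouple. In each
class $Z$ is a $2\times2$ matrix, and Eq.~(\ref{flux}) gives
$|Z_{11}|=|S_{11}|=\cosh r$ with some $r(\omega)\ge0$, and
$Z_{22}=Z_{11}^*\det Z$. After rotating the phases of $z_1$ and $z_2$, we have
$P=1-(z_1+z_2)\cosh r+z_1z_2$. The equation $P=0$ becomes
\[
\frac{1-z_1}{1+z_1}\,\frac{1-z_2}{1+z_2}=\tanh^2\frac r2 .
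\]
For $|z_\alpha|=e^{-2s\theta_\alpha'}$, the factors on the left have moduli at
least $\tanh(s\theta_\alpha')$, with equality for positive $z_\alpha$. The
largest $s$ compatible with a zero is therefore the root $s(\omega)\geq 0$ of
\begin{equation}\label{rate}
\tanh(s\theta_1')\,\tanh(s\theta_2')=\tanh^2(r/2).
\end{equation}
This value is attained asymptotically. By equidistribution, any pair of phases
is approached along real frequencies $\zeta_L$ tending to any given interior
point of $I$. Hurwitz's theorem, applied to Eq.~(\ref{local}) with complex $s$,
then produces an eigenvalue. Thus
\[
\lim_{L\to\infty}L\max_k\im\omega_k=\max_{\omega\in I}s(\omega),
\]
where the maximum on the right is also taken over the two parities.

\subsection{Separated bands}

Apart from the finitely many values of $\mu$ in each gap for which $2\mu$ is a
sum of two band edges, either $\cO$ is nonempty or $2\mu\notin\Sigma+\Sigma$.
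The next result shows that the overlap condition is sharp for the appearance of
a growing number of unstable modes.

\medskip\noindent
{\bf Theorem 3.} {\em If $2\mu\notin\Sigma+\Sigma$, the total number of
unstable eigenvalues on the finite lattice remains bounded as $L\to\infty$.}
\medskip

The proof uses a definitizing function, as in the theory of operators in spaces
with an indefinite metric \cite{Langer}. The closed sets $\Sigma-\mu$ and
$\mu-\Sigma$ are disjoint. The first is bounded below and the second above, so
they alternate finitely many times. Hence some monic real polynomial $\Pi$ of
odd degree $2m+1$ is positive on the first set and negative on the second. Put
\[
g(\omega)=\frac{\Pi(\omega)}{(\omega^2+\Omega^2)^m},\qquad
\Omega=1+3\sup_L\|\phi_L\|_\infty^2 .
\]
For some $E_*$, both $g(E-\mu)$ and $-g(\mu-E)$ are at least $c(1+E)$ on
$\Sigma\cup[E_*,\infty)$.

Let $H_L$ denote $H$ on the finite lattice. It has a bounded number of
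eigenvalues outside $\Sigma\cup[E_*,\infty)$. Indeed, a change of boundary
conditions of bounded rank splits it into a ring of length $2\pi L$, whose
spectrum lies in $\Sigma$, and two intervals of bounded length. With
$\cL_0=\tau(H_L-\mu)$, we conclude that
\begin{equation}\label{pos}
\langle\Psi,\tau g(\cL_0)\Psi\rangle\ge c\|\Psi\|_{H^1}^2
\end{equation}
on a subspace of bounded codimension.

Now let $\cL=\cL_0+\sigma\phi_L^2\tau Q$, so that $\|(\cL\pm i\Omega)^{-1}\|\le1$.
Partial fractions and the resolvent identity give
\[
\|[g(\cL)-g(\cL_0)]\Psi\|\le C\sum_\pm\sum_{l=0}^m\|\phi_L^2(\cL_0\pm i\Omega)^{-l}\Psi\| .
\]
The resolvents on the right are uniformly bounded in the $H^1$ norm. By
Eq.~(\ref{conv}) and the decay of $\phi$, the function $\phi_L^2$ is uniformly
small outside a fixed interval, on which the embedding of $H^1$ into $L^2$ is
compact. A bounded number of further linear conditions therefore makes the
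right-hand side at most $(c/2)\|\Psi\|_{H^1}$. Together with Eq.~(\ref{pos}),
this shows that $\langle\Psi,\tau g(\cL)\Psi\rangle$ is positive definite on a
subspace of bounded codimension.

Since $\tau\cL$ is self-adjoint, the form $\langle\cdot,\tau\,\cdot\rangle$
vanishes identically on the span of the root vectors with $\im\omega>0$. This
span is invariant under $g(\cL)$, so $\langle\Psi,\tau g(\cL)\Psi\rangle=0$ on
it. Its dimension cannot exceed the codimension above, which proves Theorem 3.

\section{Conclusions}

We have shown that a gap soliton amplifies Bloch waves at all but isolated
frequencies where bands of opposite energy overlap. On a long finite lattice,
this makes it linearly unstable, whatever its shape and whatever the sign of
the interaction. No choice of a large length, and none of the boundary
conditions considered, removes the instability. In particular, the fundamental
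solitons of Ref.~\cite{Louis} cannot be stable on long finite lattices near the
middle of any finite gap, or at any chemical potential above the lattice barriers.

The individual growth rates decay as $1/L$, but their sum in a frequency window
does not decay. The corresponding eigenvalues are artifacts when the finite
domain is meant to approximate an infinite lattice, and they are true
instabilities of a condensate in a box or a ring. Equations (\ref{sum}) and
(\ref{rate}) give quantitative tests for recognizing them in a computed spectrum.

Our results do not decide the stability of a soliton on the infinite lattice,
where internal modes may cause additional instabilities \cite{PSK,Kizin}. They
also give no numerical lower bound on the gain, which may be very small in a
deep lattice. The nonlinear development of the instability, and its
counterpart in a weak parabolic trap, remain to be studied.

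\end{document}
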